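# A short proof that sliding squares can be reconfigured in O(P) parallel steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akitaya, Fekete, Kramer, Molaei, Rieck, Stock and Wallner proved that any two connected configurations of $n$ sliding squares can be transformed into each other, weakly in place, in a number of parallel steps linear in the perimeters of their bounding boxes. We give a shorter, self-contained proof. It rests on two facts: a solid rectangle can push a module into an adjacent empty cell whatever its surroundings, and extra modules never prevent a configuration from imitating a move of a connected part of itself.

## 1. Introduction

### The model

Cells are points of $\mathbb Z^2$, viewed as unit squares. Cells are *adjacent* if they share an edge, and *distance* means $\ell_\infty$ distance. A *configuration* is a finite connected set of cells, each occupied by a *module*. We write $X+a$ and $X-a$ for adding and removing a cell.

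For perpendicular unit vectors $\alpha,\beta$, a module at $p$ can

- *slide* to $p+\alpha$ along the supporting modules $p+\beta$ and $p+\alpha+\beta$, or
- make a *convex transition* to $p+\alpha+\beta$ around the supporting module $p+\beta$, through the empty cell $p+\alpha$.

A *step* is a collision-free set of simultaneous moves. The stationary modules, called the *backbone*, must be connected and include all supports. Steps are reversible. This is the model of [1], where steps are called transformations.

We use only single moves into empty cells and *chains*, in which a straight run of modules slides one cell lengthwise into an empty cell. Different moves and chains in one step will sweep disjoint cells, so they do not collide.

**Theorem** ([1]). *Let $C_1,C_2$ be configurations of $n$ modules whose bounding boxes $B_1,B_2$ have perimeters $P_1,P_2$ and common south-west corner $(0,0)$. One can compute in polynomial time a schedule of $O(P_1+P_2)$ steps from $C_1$ to $C_2$ that stays within constant distance of $B_1\cup B_2$.*

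The common corner is the standing assumption of [1]. A horizontal and a vertical segment show that the bound is optimal in the worst case.

### Previous work

With one move at a time, $O(n^2)$ moves suffice [3], and so do $O(n(P_1+P_2))$ moves in place [4]. Parallel schedules of length $O(n)$ were known for relaxed models or restricted inputs [5, 6]; see the discussion in [1].

The only proof of the theorem that I know is that of [1]. It constructs a dominating skeleton with short disjoint cycles and thickens part of it into an "exoskeleton". It then builds a sweep line of meta-modules, advances it by a catalogue of local schedules, and applies a separate algorithm for 3-scaled configurations. The follow-up [2] extends this strategy to cubes. It moves pieces of constant size by an exponential-time teleportation lemma, based on the topology of their boundaries.

### What is new

The contribution is the proof. It needs no dominating skeleton, exoskeleton, catalogue of schedules or cited reconfiguration result.

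- One push lemma (§2) replaces the separate local schedules for scaffolding, sweeping and reshaping.
- A monotonicity lemma (§3) lets us ignore side branches. Creating the first solid region then reduces to walking two modules along a path (§4).
- Gathering uses aligned blocks (§5), so nearby parts of the moving structure cannot interfere. The same procedure handles inputs with too few modules for a scaffold.

The plan of gathering, building a scaffold and sweeping is from [1]. So are the ideas of passing holes through a thick structure and of bypassing a corner with two temporary modules. Lemma 8 simplifies the diagonal balancing of [1, 7]. An exponential-time routine on boundedly many modules is also used in [2], and the travelling pair recalls the helper modules of [8].

I have not optimized constants. In particular, §4 adds a very large absolute constant to the number of steps and to the margin around the boxes.

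## 2. Pushing out of a rectangle

A cell is *inner* in a configuration $X$ if the $3\times3$ square centred at it lies in $X$. If $u,u'$ are the ends of a straight segment of inner cells, one chain turns $X-u$ into $X-u'$. The ring of modules around the segment supports the chain and keeps the backbone connected. Thus a *hole* can follow any path of inner cells, using one step per straight piece.

**Lemma 1 (push).** *Let $X$ be a configuration, $R\subseteq X$ a rectangle with sides at least 3, and $e$ an empty cell adjacent to $R$. If $e$ is adjacent to a corner cell of $R$, assume that $R$ is at least 4 cells deep as seen from $e$. Let $\gamma$ be a path of inner cells with $O(1)$ bends, from a non-boundary cell of $R$ to a cell $u$ at distance at least 7 from $e$.*

*Then $X$ can be turned into $X+e-u$ in $O(1)$ steps. The schedule inspects and uses only cells within distance 5 of $R\cup\gamma$, which we call its zone.*

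*Proof.* Put $e=(0,0)$ with $R$ below it, and let $c=(0,-1)$ and $d=(0,-2)$.

*Basic push.* Suppose the $3\times3$ square centred at $d$ is occupied, except possibly for $(1,-1)$. Its modules other than $c,d$ are connected and include all occupied neighbours of $\{c,d\}$. Hence $X-c-d$ is connected.

If $(-1,0)$ is occupied, slide $c,d$ north as a chain. Otherwise move $c$ to $(-1,0)$ by a convex transition around $(-1,-1)$, slide $d$ to $c$, and slide $(-1,0)$ to $e$. Either way we reach $X+e-d$.

If $c$ is not a corner of $R$, the basic push applies, and the hole continues through $R$ and along $\gamma$ to $u$.

*Corner case.* By symmetry, $R$ contains $R'=[-2,0]\times[-4,-1]$. Let $w=(-1,-2)$, and extend $\gamma$ inside $R$ to start at $w$.

```
? ? e ?
# # c ?
# w d b
# # # b
# # # ?
```

Let $b_1,\dots,b_j$, with $0\le j\le2$, be the empty cells among $(1,-2)$ and $(1,-3)$. Each can be filled from $R'$ by the non-corner case. Once they are filled, the basic push fills $e$. Then $w$ can slide to $d$, because the ring around $\{w,d\}$ lacks at most $(1,-1)$. This puts the hole on $\gamma$.

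Let $u_1=u$, let $u_2$ be the first cell of $\gamma$ at distance 5 from $e$, and let $u_3=w$. A hole at $u_1$ leaves $\gamma$ inner up to $u_2$, and holes at $u_1,u_2$ leave the pictured cells untouched. So successive holes can be parked at $u_1,u_2,u_3$.

Starting from $X$, fill $b_1,\dots,b_j,e$, parking the holes at $u_1,\dots,u_{j+1}$. Starting from $X+e-u$, fill $b_1,\dots,b_j$, parking them at $u_2,\dots,u_{j+1}$. Both schedules end in the same configuration. Run the first and then the reverse of the second. ∎

**Lemma 2 (transfer).** *Let $a,e$ be distinct empty cells that both satisfy the hypotheses of Lemma 1 in $X$, with the same $u$. Then $X+a$ can be turned into $X+e$ in $O(1)$ steps. Several transfers over the same $X$, involving distinct cells, can run simultaneously if the zones of the $a$'s are pairwise disjoint and so are the zones of the $e$'s.*

*Proof.* One push turns $X+a$ into $X+a+e-u$, and another turns $X+e$ into the same configuration. Reverse the second.

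It remains to see that pushes with disjoint zones can run together. Add them one at a time. At any given step, the backbone of the earlier pushes is a configuration that is unchanged on the next zone. Lemma 1 gives the same schedule for that configuration, so the joint backbone at that step is connected. ∎

## 3. Extra modules never hurt

**Lemma 3 (monotonicity).** *Suppose a single move turns a configuration $A$ into $A'$. Then any configuration $C\supseteq A$ with $m$ extra modules can be turned into a configuration containing $A'$ by at most $3^m$ single moves.*

*Proof.* The case $m=0$ is trivial. Let the move take $t$ to $e$, and consider one extra module $x$.

First make $x$ adjacent to $A-t$, keeping $A$ fixed. As long as it is not, all its neighbours except $t$ are empty. Choose a neighbour $y\in A$ of $t$, at a right angle to $x$ if possible. If $y$ is opposite $x$, a convex transition around $t$ puts $x$ at a right angle to $y$. If still necessary, slide $x$ along $t,y$.

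Now $A-t+x$ is connected. If $x=e$, we are done. If $x$ occupies the intermediate cell of $t$'s convex transition, slide $x$ to $e$ along $t$ and its support. Otherwise make the original move. This takes at most three moves in total.

For general $m$, choose $x\in C\setminus A$ adjacent to $A$. Apply the case $m-1$ to each of the at most three moves just found for $A+x$. ∎

This already proves the theorem for bounded $n$. Each $C_i$ meets the segment $\Sigma=\{0,\dots,n-1\}\times\{0\}$. If a configuration contains a nonempty proper subsegment $S$ of $\Sigma$, another module $x$ is adjacent to $S$. In $S+x$, that module can walk around $S$ to either end. By Lemma 3, the configuration can be made to contain a longer subsegment, and eventually equals $\Sigma$.

From now on, $n$ exceeds a suitable absolute constant.

## 4. A solid seed

By Lemma 3 we may pretend to delete boundedly many modules, provided the remainder is connected: they simply become extra.

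**Lemma 4.** *For every integer $r\ge1$ there is an $L$ with the following property. Let $D$ be a configuration and $v_0,\dots,v_L$ an induced path with only $v_0$ in $D$. Suppose $v_0v_1$ is the only adjacency between $D$ and the rest of the path. Let $v_s$ be the first cell after $v_2$ at distance $r$ from $v_2$.*

*Starting from $D\cup\{v_1,\dots,v_L\}$, one can make $v_2,\dots,v_s$ inner by $O_r(1)$ single moves and deletions that preserve connectivity and leave $D$ alone.*

*Proof.* Let $Z$ be the set of cells within distance 1 of $v_2,\dots,v_s$. Then $|Z|\le z:=(2r+3)^2$. For large $L$, some path cell is at distance at least $r+2z+10$ from $v_2$. Delete the path beyond it. We will fill each empty cell of $Z$ at the cost of two cells from the end of the path, so that end always stays far from $Z$.

The *flanks* of an internal path cell are its two off-path neighbours. They are initially empty. Each path edge has two *sides*, the dominoes running alongside it. A *pair* at an edge consists of two off-path modules, one in each side.

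*Turning.* Let $p,q$ be neighbours of a module $v$, at a right angle, with $p$ occupied and $q$ empty. Suppose that removing $p$ and $v$ leaves a connected set. Let $c$ be the fourth cell of their $2\times2$ square. If $c$ is empty, a convex transition takes $p$ to $q$. Otherwise slide $v$ to $q$ along $p,c$, and then $p$ to $v$ along $c,q$. The net effect is the same, and we call it *turning $p$ around $v$*.

*Launching a pair.* Let $v_j$ be the end of the path. Turns around $v_{j-1}$ can put this module in either side of $v_{j-1}v_{j-2}$.

If the path bends at $v_{j-2}$, choose the inside of the bend. Otherwise choose a side of the straight run that avoids $v_{j-4}$, and slide twice. In both cases the module is now adjacent to $v_{j-3}$, in a side of $v_{j-2}v_{j-3}$. Turn the module $v_{j-1}$ around $v_{j-2}$ until it is in the other side.

*Advancing a pair* from $v_{i+1}v_i$ to $v_iv_{i-1}$. If the path is straight at $v_i$, slide the two modules to the flanks of $v_i$, where necessary. At a bend the picture is:

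```
            p       c
v_{i+1}    v_i      q
   k     v_{i-1}
```

The inside module must be at $k$, and stays there. Slide the outside module to $p$, if necessary, and turn it to $q$. The turn is allowed because $k$ joins $v_{i+1}$ to $v_{i-1}$.

*Filling $Z$.* A pair travelling towards $v_0$ visits every flank in $Z$. If the left module always moves first at straight cells, the order of these visits is the same for every launch. Fill these flanks in **reverse order of first visit**. For each, launch a pair, stop when one module first reaches the flank, and delete its partner. By the choice of order, no pair runs into a filled flank.

Every other empty cell of $Z$ is the outer corner $c$ of a bend whose flanks $p,q$ lie in $Z$. Filling it obstructs no pair, since turns work whether or not $c$ is occupied. When a module is delivered to one of $p,q$ and the other is already filled, slide it on to $c$ if $c$ is still empty. Then repeat the delivery. ∎

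Tile the plane by $15\times15$ *blocks*, and put $K=225$. We identify a set $U$ of blocks with its union, and write $\#U$ for its number of blocks.

**Lemma 5 (seed).** *In $O(1)$ steps, any configuration $C$ of $n$ modules can be turned into a configuration $Y\cup U$ such that:*

- *$U$ is a rectangle of $O(1)$ blocks;*
- *$Y$ is connected and $|Y|=n-3K^2$;*
- *$Y$ has a rooted spanning tree with a vertex $v_0\in U$ whose depth is within $O(1)$ of the height.*

*Proof.* Put $\kappa=3K^2$ and $J=(4\kappa+30)^2$, and take $L$ from Lemma 4 with $r=4J$. Since $n$ is large, a breadth-first tree of $C$ has height $H\ge L$. Let $v_0,\dots,v_L$ be the end of a path from the root to a deepest vertex. It is a shortest path, hence induced.

Obtain $D$ by removing the subtrees rooted at $v_1,\dots,v_L$ and at all their neighbours in $C$ except $v_0$. These roots have depth at least $H-L$. So $v_0\in D$, and only $O(L^2)$ cells are removed. By Lemmas 4 and 3, $O(1)$ moves turn $C$ into a configuration containing $D$ in which $v_2,\dots,v_s$ are inner.

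For $1\le j\le2J$, let $z_j$ be the first of $v_2,\dots,v_s$ at distance $2j$ from $v_2$. Let $U$ consist of the blocks that come within distance $2\kappa$ of $v_2$. It contains $v_0$ and has at most $J$ cells.

Fill $U$ by pushes, as follows. Extend the $3\times4$ rectangle around $v_2,v_3$ at both ends to $3\times6$. Fill the middle four cells along one long side, obtaining a $4\times4$ square. Extend that square line by line. Send the successive holes through $v_2$ and along the path to $z_{2J},z_{2J-1},\dots$. The cells used are far from $U$, and a hole at $z_j$ leaves the path inner up to $z_{j-1}$.

Let $Y$ be the resulting configuration minus $z_1,\dots,z_\kappa$. These cells lie in $U\setminus D$, are inner, and have pairwise distance at least 2. Hence $Y$ is connected and contains $D$. Extend the tree on $D$ to the $O(1)$ other cells of $Y$. ∎

## 5. Gathering

We now let $U$ crawl over $Y$ and absorb its modules. We use the following fact, proved by extending a spanning tree of $F$ and removing a leaf outside $F$.

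> (∗) If $F\subsetneq U$ are nonempty connected sets of blocks, some block of $U\setminus F$ can be removed so that $U$ stays connected.

For a set of cells $Y$ and a set of blocks $U$, put
$$\sigma=n-|Y|,\qquad h=|Y\cup U|-n.$$
Call $(Y,U)$ a *state* if $U$ and $Y\cup U$ are connected and $0\le h\le\sigma/K$. A *realization* of the state is $Y\cup U$ with holes at the centres of $h$ blocks of $U$. There are enough blocks, because $|U|\ge\sigma+h$ gives $\#U\ge\sigma/K$.

**Lemma 6.**

*(a) Any two realizations of a state $(Y,U)$ are $O(\#U)$ steps apart.*

*(b) If $(Y,U)$ and $(Y,U\cup Q)$ are states, where $Q$ is a new block, then any realization of the first can be turned into some realization of the second in $O(1)$ steps.*

*Proof.* Take a simple path of blocks in $U$, all but the last having holes. We can *shift* every hole to the next centre in two steps, by moving all of them 7 cells and then all of them 8 more. In each step the ring around each segment is stationary and full, so the backbone is connected. In effect, the hole of the first block jumps to the last.

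(a) Assume $h\ge1$, and fix a connected set $T$ of $h$ blocks of $U$. It suffices to bring the holes to $T$. Take a walk of length $O(\#U)$ that starts at a block with a hole, visits all of $U$, and ends with a tour of $T$ inside $T$.

Maintain a connected set $S$ of blocks with holes, initially the starting block. When the walk enters a block $Q\notin S$, add it to $S$. If $Q$ has no hole, choose another block whose removal keeps $S$ connected, shift its hole through $S$ to $Q$, and remove it from $S$.

Once all of $U$ has been visited, $S$ contains all the holes. During the final tour, (∗) lets us keep every block already visited on that tour. So we end with $S=T$.

(b) Let $Q_0\in U$ be adjacent to $Q$. Fill the empty cells of $Q$ line by line, starting next to $Q_0$. Each push uses the rectangle formed by $Q_0$ and the completed lines, and leaves its hole at the centre of $Q_0$. Before each push there are fewer than $\sigma/K\le\#U$ holes. So if $Q_0$ has a hole, we can first shift it to a nearest block of $U$ without one. ∎

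### Adding blocks in amortized constant time

Let $F\subseteq U$ be a nonempty connected set of blocks that we wish to keep, with $Y\cup F$ connected and $|Y\cup F|<n+K$. To *trim*, remove blocks outside $F$ by (∗) until $h<K$. Each removal lowers $h$ by at most $K$, so we pass only through states. Trimming takes $O(\#U)$ steps: use Lemma 6(a) once, and then Lemma 6(b) in reverse for each removed block.

We start from the seed, where $h=0$ and $\sigma=3K^2$, and we never decrease $\sigma$. Our rule is:

> Before adding a block, trim if $h>\sigma/K-K$.

Every addition then yields a state. When the rule calls for a trim, $h$ has grown by more than $\sigma/K-2K\ge\sigma/(3K)$ since the previous trim or the start. So $\Omega(\sigma)$ blocks have been added in the meantime. Therefore, **as long as $\#U=O(\sigma)$, adding a block costs $O(1)$ steps amortized.**

### Absorbing the tree

Enlarge $B_1,B_2$ by the same constant margin, and round outwards to rectangles of blocks $B_1^*,B_2^*$. Choose the margin so that they contain the respective outputs of Lemma 5. They share their south-west corner. Let $N$ be the sum of their widths and heights in blocks, and put
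$$M=K(2N+3K)=O(P_1+P_2).$$

For each $C_i$, walk on the tree of Lemma 5, starting at $v_0$. If the current vertex has a child, go to that child. Otherwise go to its parent, if any, and delete the vertex from $Y$. Before entering a vertex, add its block to $U$ if necessary, with $F$ the block of the current vertex. Deleted vertices lie in $U$, so a deletion increases $\sigma$ and requires no move. Stop when $\sigma=\min(n,M)$.

Each upward move deletes a vertex. By the choice of $v_0$, downward moves exceed upward moves by at most $O(1)$. So at all times the walk has length at most $2\sigma+O(1)$. Hence $\#U=O(\sigma)$, and this stage takes $O(M)$ steps.

Connectivity gives $n\ge P_i/2-1$ for both $i$, so now $\sigma=\Theta(N)$. We can therefore add $O(N)$ more blocks in $O(N)$ steps.

**Case $n\le M$.** Here $Y=\varnothing$. Trim the state obtained from $C_2$ to a state $(\varnothing,U_2)$ with $n\le|U_2|<n+K$. In the state obtained from $C_1$, walk the single block $F$ through $B_1^*\cup B_2^*$ to $U_2$. Then grow $F$ to all of $U_2$, adding blocks to $U$ as needed. A final trim gives $U\supseteq U_2$ and $|U|<n+K$, so $U=U_2$. Lemma 6(a) joins the two schedules, which completes this case.

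**Case $n>M$.** Grow $F$ north to the top of $B_i^*$, and then over the whole top row and east column of blocks. Throughout, $\#F\le2N$, so $|Y\cup F|<n$. Trim once more. Now $h<K$ and $\#U\ge M/K\ge\#F+3K$, so Lemma 6(a) moves all holes out of $F$.

We have reached a configuration inside $B_i^*$ whose top row and east column of blocks are full. The next section finishes this case.

## 6. Sweeping and exchanging

A *strip* is a row of blocks. Order its cells column by column from west to east, and from south to north within a column.

**Lemma 7 (sweep).** *Let a configuration lie in a rectangle of blocks $B$ and contain its east column of blocks. In $O(\operatorname{width}B)$ steps we can make the modules of every strip of $B$ an initial segment of that strip, without changing their number.*

*Proof.* We decrease a coordinate $t$, maintaining two conditions:

- the cells west of column $t$ are as they were at the start;
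- in each strip, the modules with $x\ge t$ form an initial segment, of length at least $K$, of the cells with $x\ge t$.

Initially $t$ is the first column of the east blocks. To pass to $t-1$, each strip repeatedly transfers its last module $a$ to an empty cell $e$ in its part of column $t-1$, until that part is full. This takes at most 15 transfers and restores both conditions.

We check that Lemma 2 applies. Without $a$, the strip still has at least 14 full columns starting at $t$. Let $R$ be the maximal rectangle of such columns. It is adjacent to both $a$ and $e$. The middle cell $u$ of its column $t+6$ is at distance at least 7 from both.

The configuration without the modules $a$ is connected. Indeed, column $t$ is full, and the modules east of it reach it along their rows. The new modules in column $t-1$ are adjacent to it. The other modules west of it retain their original paths to it.

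Zones in different strips of the same parity are disjoint. Treating even and odd strips in turn, each value of $t$ costs $O(1)$ steps. ∎

Sweep $B_i^*$ westwards. Every row of cells is now left-justified, and the top strip is still full. So the numbers of modules in the columns of blocks satisfy $n_1\ge n_2\ge\dots\ge K$. Now sweep southwards, with the top strip in the role of the east column. Each column of blocks becomes packed from the bottom.

Next we round to whole blocks. Write $\sum_j(n_j\bmod K)=qK+\rho$, where $\rho=n\bmod K$. Give column $j$ exactly $\lfloor n_j/K\rfloor+1$ full blocks if $j\le q$, and $\lfloor n_j/K\rfloor$ otherwise. Put the remaining $\rho$ modules in the block just south of the south-west corner block, in a fixed row-by-row order from the top.

This needs $O(N)$ transfers, which we perform one at a time. Each takes the last module of a column with a surplus to the next cell of a column, or of the extra block, with a deficit. The paths $\gamma$ run along the columns and the full bottom strip, and $u$ is the centre of the corner block.

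The $\rho$ leftover modules occupy the same cells for $C_1$ and $C_2$, and stay there. The other modules form a *Young diagram* of blocks: a set closed under moving west or south within the quadrant at the common corner.

**Lemma 8 (exchange).** *Let $\Lambda,\Lambda'$ be Young diagrams with the same corner, equally many blocks, and side lengths $O(N)$. Then $\Lambda$ can be turned into $\Lambda'$ in $O(N)$ steps, within constant distance of $\Lambda\cup\Lambda'$.*

*Proof.* Use block coordinates. The *sources* are the blocks of $\Lambda\setminus\Lambda'$ with largest $x+y$. The *sinks* are the blocks of $\Lambda'\setminus\Lambda$ with smallest $x+y$. Pair as many sources with sinks as possible, arbitrarily, and move each paired source to its sink.

Sources are maximal in $\Lambda$, and all blocks coordinatewise below a sink lie in $\Lambda\cap\Lambda'$. So moving any set of pairs leaves a Young diagram. Each round exhausts a diagonal of $\Lambda\setminus\Lambda'$ or of $\Lambda'\setminus\Lambda$, so there are $O(N)$ rounds. It remains to perform one round in $O(1)$ steps.

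A source $(x,y)$ and a sink $(x',y')$ are incomparable, since each lies in a Young diagram that omits the other. Consider the pairs with $x'<x$ and $y'>y$; the others are handled afterwards, symmetrically.

Use $K$ transfers per pair, emptying the source column by column from the east and filling the sink row by row from the south. Partial blocks thus stay attached to full ones. Let $u$ be the centre of block $(x',y)$. The rectangle for $a$ runs east from that block through the full columns of the source. The rectangle for $e$ runs north from it through the full rows of the sink.

Different pairs have different $x'$ and different $y$. Split them into four classes by the parities of these two numbers. Within each class, Lemma 2 runs all pairs simultaneously. ∎

The leftover modules do not affect this argument. They are attached to the corner block, which is never a source, and Lemma 2 allows arbitrary surroundings.

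**Proof of the theorem.** Bounded $n$ was treated in §3, and $n\le M$ in §5. Otherwise, turn $C_1$ and $C_2$ into Young diagrams as above. Run the first schedule, then Lemma 8, then the second schedule backwards.

In every case there are $O(P_1+P_2)$ steps, all within constant distance of $B_1\cup B_2$. Lemma 3 is used only with boundedly many extra modules. Every other choice is made by counting or by graph search on $O((P_1+P_2)^2)=O(n^2)$ cells. So the schedule is computable in polynomial time. ∎
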